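\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimizers for the fractional Sobolev inequality on domains]{On the existence of minimizers for the fractional Sobolev inequality on half-spaces and smooth bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Sobolev inequality for the regional fractional Laplacian of order $s\in(1/2,1)$ is studied. Its best constant is shown to be attained on every bounded $C^2$ domain of $\R^n$ if $n\ge4$, and also if $n=2,3$ and $s<s_n$, where $s_n$ is the root of an explicit equation. The number $s_n$ is the exact threshold for existence in the half-space. For $s\ge s_n$, a bounded domain carries a minimizer if and only if its Green function has positive mass at some point. The half-space problem is solved for every coupling constant of the Hardy potential, which decides a conjecture of Musina and Nazarov.
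\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $0<s<1$, $n>2s$ and $p=\frac{2n}{n-2s}$. We study the minimization problem
\begin{equation}\label{eq:min}
S_\Omega=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\E_\Omega(u)}{\|u\|_p^2},
\qquad
\E_\Omega(u)=\iint_{\Omega\times\Omega}(u(x)-u(y))^2K(x-y)\,dx\,dy,
\end{equation}
where
$$
K(z)=\frac{4^s s\,\Gamma(\frac n2+s)}{2\pi^{n/2}\Gamma(1-s)}\,|z|^{-n-2s}
$$
and $\Omega$ is either the half-space $\R^n_+=\{x_n>0\}$ or a bounded $C^2$ domain. We write $S_+,\E_+$ when $\Omega=\R^n_+$. We also set $[u]^2=\E_{\R^n}(u)=\|(-\Delta)^{s/2}u\|_2^2$ and denote by $S=S_{\R^n}$ the fractional Sobolev constant, which was computed by Lieb \cite{Lieb}.

The form $\E_\Omega$ generates the censored stable process \cite{BBC}, and minimizers of \eqref{eq:min} are ground states of the critical equation for the regional fractional Laplacian. On a bounded domain the problem is meaningful only for $s>1/2$, since otherwise $S_\Omega=0$.

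The classical Sobolev constant is never attained on a half-space or a bounded domain. Frank, Jin and Xiong \cite{FJX} discovered that \eqref{eq:min} behaves differently. Assuming $n\ge4s$, they found minimizers in the half-space for $s\ne1/2$. For $s>1/2$ they also found minimizers in bounded domains which lie in a half-space and share with it a flat piece of boundary. Fall and Temgoua \cite{FT} treated bounded domains for $s$ close to $1/2$, as well as the problem restricted to radial functions on a ball, under a positive mass assumption in low dimensions. To our knowledge two questions have remained open: whether $S_\Omega$ is attained on a general smooth bounded domain, and what happens when $2s<n<4s$. We answer both.

For $u$ vanishing outside $\Omega$ one has
$$
\E_\Omega(u)=[u]^2-\int\kappa_\Omega u^2,\qquad \kappa_\Omega(x)=2\int_{\R^n\setminus\Omega}K(x-y)\,dy .
$$
Thus \eqref{eq:min} is a critical problem with a Hardy-type potential. Let $d(x)=\operatorname{dist}(x,\R^n\setminus\Omega)$, and let $\D(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $[\,\cdot\,]$. We call $V$ \emph{admissible} if $0\le V\le Cd^{-2s}$ and $\Q_V(u):=[u]^2-\int Vu^2\ge0$ on $\D(\Omega)$. For such $V$ we put
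$$
S(V)=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\Q_V(u)}{\|u\|_p^2}\le S(0)=S .
$$
In the half-space $\kappa_{\R^n_+}=\gamma_sx_n^{-2s}$, and $\lambda x_n^{-2s}$ is admissible exactly for $0\le\lambda\le H_s$ (see \cite{BD}), where
$$
\gamma_s=\frac{\Gamma(2s)\sin\pi s}{\pi},\qquad H_s=\frac{\Gamma(s+\frac12)^2}{\pi}.
$$
We have $\gamma_s\le H_s$, with equality only for $s=1/2$. We write $S^\lambda=S(\lambda x_n^{-2s})$, so that $S_+=S^{\gamma_s}$.

When $S(V)>0$, minimizers are sought in the completion of $C_c^\infty(\Omega)$ with respect to $\Q_V^{1/2}$. This completion is $\D(\Omega)$ for $V=\lambda x_n^{-2s}$ with $\lambda<H_s$. By the Hardy inequality of \cite{Dyda}, the same holds for $V=\kappa_\Omega$ when $\Omega$ is bounded and $s>1/2$. We begin with a necessary condition.

\begin{Proposition}\label{p:nec}
If $V$ is admissible and $S(V)>0$ is attained, then $S(V)<S$.
\end{Proposition}

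Musina and Nazarov \cite{MN} proved that $S^\lambda$ is attained for $0<\lambda<H_s$ if $n\ge4s$. They conjectured that it is never attained if $2s<n<4s$. The endpoint $\lambda=H_s$ is the fractional Hardy--Sobolev--Maz'ya inequality \cite{Sloane,DF,LY}. For $s=1$ that inequality has extremals when $n\ge4$ \cite{TT} but not when $n=3$ \cite{BFL,MS}. To state our result, let
\begin{equation}\label{eq:Pw}
P_s(\xi)=\frac{|\Gamma(s+\frac12+i\xi)|^2}{|\Gamma(\frac12+i\xi)|^2},\qquad
w_n(\xi)=\frac{|\Gamma(\frac{n-1}2+i\xi)|^2}{|\Gamma(i\xi)|^2},
\end{equation}
so that $w_1=1$, $w_2=\xi\tanh\pi\xi$ and $w_3=\xi^2$. For $0<\lambda\le H_s=\min P_s$ define
\begin{equation}\label{eq:M}
M_{n,s}(\lambda)=\frac{(n-2s)\,\Gamma(s)^2}{\Gamma(\frac n2)^2}\int_0^\infty\frac{\lambda\,w_n(\xi)}{P_s(\xi)\,(P_s(\xi)-\lambda)}\,d\xi\in(0,+\infty].
\end{equation}
Since $P_s\sim\xi^{2s}$ and $w_n\sim\xi^{n-1}$ at infinity, $M_{n,s}\equiv+\infty$ when $n\ge4s$.

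\begin{Theorem}\label{t:half}
Let $0<\lambda\le H_s$, with $\lambda<H_s$ if $n=1$. Then $S^\lambda>0$, and
$$
S^\lambda\text{ is attained}\iff S^\lambda<S\iff M_{n,s}(\lambda)>1 .
$$
\end{Theorem}

\begin{Corollary}\label{c:reg}
For $n=2,3$ the equation $M_{n,s}(\gamma_s)=1$ has a unique solution $s=s_n\in(\frac n4,1)$, and $S_+$ is attained if and only if $s<s_n$. For $n=1$ and $n\ge4$, $S_+$ is attained for every $s\in(0,1)$ with $2s<n$.
\end{Corollary}

Remark \ref{r:num} shows that $\frac58<s_2<\frac45$ and $\frac56<s_3<\frac9{10}$. We set $s_n=1$ for $n\ge4$.

\begin{Corollary}\label{c:MN}
The equation $M_{2,s}(H_s)=1$ has a unique solution $s=\sigma\in(\frac12,1)$. Let $2s<n<4s$, and let $\lambda$ be as in Theorem \ref{t:half}.
\begin{itemize}
\item[(i)] If $n=2$ and $s\ge\sigma$, then $S^\lambda$ equals $S$ and is not attained.
\item[(ii)] In all other cases there is $\lambda_*\in(0,H_s)$ such that $S^\lambda$ is attained if and only if $\lambda>\lambda_*$.
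\end{itemize}
\end{Corollary}

So the conjecture of \cite{MN} holds only for $n=2$ and $s\ge\sigma$. It also follows that the fractional Hardy--Sobolev--Maz'ya inequality has extremals for all $s\in(0,1)$ when $n\ge3$, in contrast with the local case in dimension three. Our result for bounded domains is the following.

\begin{Theorem}\label{t:bdd}
Let $n\ge2$, $\frac12<s<1$, and let $\Omega\subset\R^n$ be a bounded $C^2$ domain.
\begin{itemize}
\item[(i)] If $s<s_n$, in particular if $n\ge4s$, then $S_\Omega<S_+$ and $S_\Omega$ is attained.
\item[(ii)] If $n\in\{2,3\}$ and $s\ge s_n$, then $S_\Omega$ is attained if and only if the mass $\m_{\kappa_\Omega}$, defined in \eqref{eq:mass}, is positive at some point of $\Omega$.
\item[(iii)] If $n\in\{2,3\}$, $\Omega$ is a ball and $s$ is close to $1$, then $S_\Omega$ is not attained.
\end{itemize}
\end{Theorem}

The difficulty in (i) is that the level $S_+$, at which compactness fails, belongs to a problem whose minimizers are not explicit. We follow the way in which Felli \cite{Felli} handled the same difficulty for anisotropic inverse-square potentials. The unknown minimizer is concentrated and cut off, and only its decay is used to extract the first correction to the energy by dominated convergence. In \cite{Felli} the sign of this correction is a hypothesis on the poles. Here the correction is the mean curvature times a double integral with no evident sign, and we prove an identity (Lemma \ref{l:id}) showing that this integral is positive. For local Hardy--Sobolev problems, a curvature term attached to a non-explicit profile appears in \cite{GR}.

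Several other ideas are borrowed. The role of the mass in low dimensions goes back to \cite{BN,Schoen}. Its necessity, and the argument behind Proposition \ref{p:nec}, are due to Druet \cite{Druet} and Esposito \cite{Esposito} for $s=1$, and to De Nitti and K\"onig \cite{DK} for $s<1$ and bounded potentials. Our potentials are critically singular on $\partial\Omega$, so we need a scale-invariant form of this theory. The use of duality and hyperbolic geometry comes from \cite{BFL}, and the multiplier $P_s$ was identified by Lu and Yang \cite{LY}.

Section \ref{s:nec} proves Proposition \ref{p:nec}. Section \ref{s:mass} relates the sign of the mass to the Sobolev level. Theorem \ref{t:half} and its corollaries are proved in Section \ref{s:half}, and Theorem \ref{t:bdd} in Section \ref{s:bdd}.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $x=(x',x_n)$, $\la x\ra=(1+|x|^2)^{1/2}$, and $B(x,r)$ is a Euclidean ball.
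\item[-] $q=\frac{2n}{n+2s}$ is the exponent conjugate to $p$.
\item[-] $I(z)=\frac{\Gamma(n/2-s)}{4^s\pi^{n/2}\Gamma(s)}|z|^{2s-n}$ is the kernel of $(-\Delta)^{-s}$. Kernels and their operators have the same name; thus $\la f,If\ra\le S^{-1}\|f\|_q^2$.
\item[-] Minimizers and minimizing sequences are normalized in $L^p$.
\end{itemize}

\section{Necessity of the strict inequality}\label{s:nec}

If $\chi_1,\dots,\chi_l$ are Lipschitz functions with $\sum\chi_j^2=1$, then expanding the squares gives, for any open set $D$,
\begin{equation}\label{eq:ims}
\sum_j\E_D(\chi_ju)=\E_D(u)+\iint_{D\times D}u(x)u(y)\sum_j(\chi_j(x)-\chi_j(y))^2K(x-y)\,dx\,dy .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:nec}]
Let $u$ be a minimizer. Let $\omega:\R^n\to\Sp^n$ be the inverse stereographic projection and $J$ its Jacobian. By Hersch's lemma \cite{Hersch}, after a translation and a dilation we have $\int|u|^p\omega_j=0$ for $j=1,\dots,n+1$.

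Write a function $v$ as $J^{1/p}\,\tilde v\circ\omega$, so that $\|v\|_p=\|\tilde v\|_{L^p(\Sp^n)}$. Since $|\omega(x)-\omega(y)|=|x-y|(J(x)J(y))^{1/2n}$, formula \eqref{eq:ims} gives
\begin{equation}\label{eq:T}
\sum_j\Q_V(\omega_jv)=\Q_V(v)+T(v),\qquad T(v)=\iint_{\Sp^n\times\Sp^n}\tilde v(\zeta)\tilde v(\eta)|\zeta-\eta|^2K(\zeta-\eta)\,d\zeta\,d\eta .
\end{equation}
The last kernel is integrable because $s<1$. By the Cauchy--Schwarz and H\"older inequalities, $|T(v)|\le T_0\|v\|_p^2$ for a constant $T_0$, with equality exactly when $\tilde v$ is constant. In particular multiplication by $\omega_j$ and identity \eqref{eq:T} extend to the completion.

To compute $T_0$, let $v_0$ be the normalized positive function with $\tilde v_0$ constant. It attains $S$. The functions $\omega_jv_0$ are multiples of its derivatives under translations and dilations, so $[\omega_jv_0]^2=(p-1)S\int v_0^p\omega_j^2$. Summing over $j$ and using \eqref{eq:T} on $\R^n$ with $V=0$, we get $T_0=(p-2)S$.

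The second variation at $u$ gives $\Q_V(\omega_ju)\ge(p-1)S(V)\int|u|^p\omega_j^2$. Hence $(p-2)S(V)\le T(u)$. As $u$ vanishes outside $\Omega$, $\tilde u$ is not constant, and so $T(u)<(p-2)S$.
\end{proof}

\section{Mass estimates and comparison with the Sobolev level}\label{s:mass}

Let $G$ be the Green function of $(-\Delta)^s$ on $\D(\Omega)$, extended by zero, and let $R(x,y)=I(x-y)-G(x,y)$. We use the following classical facts \cite{Landkof}. Both kernels are symmetric and nonnegative. For $y\in\Omega$, $G(\cdot,y)$ is $s$-harmonic in $\Omega\setminus\{y\}$ and $R(\cdot,y)$ is $s$-harmonic in $\Omega$. For $x,y\in\Omega$ one has $R(x,y)=\int I(y-z)\,d\mu_x(z)$, where $\mu_x$ is a measure of mass at most one on $\R^n\setminus\Omega$. The Poisson kernel of $B(0,r)$ is a constant times $\big(\frac{r^2-|y|^2}{|z|^2-r^2}\big)^s|y-z|^{-n}$, $|z|>r$. Finally, our domains satisfy
\begin{equation}\label{eq:dens}
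|B(z,r)\setminus\Omega|\ge cr^n\qquad\text{for all }z\notin\Omega,\ r>0 .
\end{equation}

\begin{Lemma}\label{l:green}
Let $x\in\Omega$, $d=d(x)$, $0<\delta\le\frac1{16}$ and $y,y'\in B(x,\delta d)$. Then
\begin{gather}
cd^{2s-n}\le R(x,x)\le Cd^{2s-n},\qquad |R(y,y')-R(x,x)|\le C\delta R(x,x),\label{eq:R}\\
G(y,z)\le(1+C\sqrt\delta\,)\,G(x,z)\qquad\text{if }|z-x|\ge\sqrt\delta\,d .\label{eq:har}
\end{gather}
\end{Lemma}
\begin{proof}
The representation of $R$ gives the upper bound. It also shows that moving the second variable from $x$ to a point of $B(x,\delta d)$ changes $R$ by a factor $1+O(\delta)$. By symmetry the same holds for the first variable. The Poisson formula in $B(x,d/2)$ gives $R(x,x)\ge cd^{-n}\int_{B(x,2d)\setminus\Omega}I(z-x)\,dz$, and the lower bound follows from \eqref{eq:dens}. Estimate \eqref{eq:har} follows from the Poisson formula for $G(\cdot,z)$ in $B(x,\sqrt\delta\,d/2)$.
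\end{proof}

For admissible $V$, define the kernels $E_V=\sum_{j\ge1}G(VG)^j$ and $G_V=G+E_V$, with values in $[0,+\infty]$. The \emph{mass} is the value of $G_V-I$ on the diagonal:
\begin{equation}\label{eq:mass}
\m_V(x)=E_V(x,x)-R(x,x)\in(-\infty,+\infty].
\end{equation}
The operator $\mathcal B=V^{1/2}GV^{1/2}$ satisfies $0\le\mathcal B\le1$ on $L^2(\Omega)$. Thus, for $t<1$, $G_{tV}$ is the Green function of $\Q_{tV}$. Letting $t\uparrow1$, we get $\sup_u\big(2\la f,u\ra-\Q_V(u)\big)=\la f,G_Vf\ra$ for $0\le f\in L^q$. Since the kernels are nonnegative,
\begin{equation}\label{eq:dual}
S(V)^{-1}=\sup\big\{\la f,G_Vf\ra:\ f\ge0,\ \|f\|_{L^q(\Omega)}=1\big\}.
\end{equation}
If $S(V)>0$, then by duality $S(V)$ is attained if and only if \eqref{eq:dual} is, and a maximizer $f$ yields the minimizer $f^{q-1}$.

\begin{Proposition}\label{p:pos}
If $\m_V(x_0)>0$ for some $x_0\in\Omega$, then $S(V)<S$.
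\end{Proposition}
\begin{proof}
By Fatou's lemma $E_V$ is lower semicontinuous. Together with \eqref{eq:R}, this gives $\eta>0$ and a ball $B\subset\Omega$ centered at $x_0$ such that $G_V(x,y)\ge I(x-y)+\eta$ on $B\times B$. Let
$$
f_\e(x)=c\,\e^{-n/q}\big(1+|x-x_0|^2/\e^2\big)^{-(n+2s)/2},\qquad\|f_\e\|_q=1 .
$$
Then $If_\e=S^{-1}f_\e^{q-1}$ by \cite{Lieb}, $\int_{\R^n\setminus B}f_\e^q=O(\e^n)$, and $\int_Bf_\e\ge c\e^{(n-2s)/2}$. For $f=f_\e\mathbf 1_B$ we obtain
$$
\la f,G_Vf\ra\ge\la f_\e,If_\e\ra-2\la f_\e-f,If_\e\ra+\eta\Big(\int f\Big)^2\ge S^{-1}-C\e^n+c\e^{n-2s},
$$
which exceeds $S^{-1}$ for small $\e$.
\end{proof}

\begin{Lemma}\label{l:neg}
Let $n<4s$, $\m_V\le0$ in $\Omega$, and $0<t<1$. There are $\delta\in(0,\frac1{16}]$ and $\eta,C>0$ such that, for all $x\in\Omega$,
\begin{align}
&G_{tV}(y,y')\le I(y-y')-\eta\,d(x)^{2s-n}&&\text{for }y,y'\in B(x,\delta d(x)),\label{eq:neg}\\
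&\|G_{tV}(x,\cdot)\|_{L^p(\Omega\setminus B(x,\tau))}\le C\tau^{-n/p}&&\text{for }0<\tau\le d(x).\label{eq:far}
\end{align}
\end{Lemma}
\begin{proof}
Put $d=d(x)$ and $\psi_x=V^{1/2}G(x,\cdot)$. Then $\|\psi_x\|_2^2\le E_V(x,x)\le R(x,x)\le Cd^{2s-n}$. We have $E_{tV}(x,\cdot)=tGV^{1/2}(1-t\mathcal B)^{-1}\psi_x$, and $GV^{1/2}$ is bounded from $L^2$ to $L^p$. Hence $\|E_{tV}(x,\cdot)\|_p\le Cd^{-n/p}$. Since $G\le I$, \eqref{eq:far} follows.

The Hilbert norm $N(\psi)=\la\psi,t(1-t\mathcal B)^{-1}\psi\ra^{1/2}$ is monotone on nonnegative functions and is at most $(1-t)^{-1/2}\|\psi\|_2$. Moreover
$$
E_{tV}(y,y')\le N(\psi_y)N(\psi_{y'}),\qquad N(\psi_x)^2=E_{tV}(x,x)\le tE_V(x,x)\le tR(x,x).
$$
Let $y\in B(x,\delta d)$. Since $n<4s$, the integral of $\psi_y^2$ over $B(x,\sqrt\delta\,d)$ is at most $Cd^{-2s}(\sqrt\delta\,d)^{4s-n}$. Outside this ball we use \eqref{eq:har}. Thus
$$
N(\psi_y)\le(1+C\sqrt\delta\,)N(\psi_x)+C\delta^{s-n/4}d^{s-n/2}.
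$$
By \eqref{eq:R} we can choose $\delta$, independent of $x$, so that $E_{tV}(y,y')\le\frac{1+t}2R(x,x)$ and $R(y,y')\ge\frac{3+t}4R(x,x)$. This proves \eqref{eq:neg}.
\end{proof}

\begin{Proposition}\label{p:noconc}
Let $n<4s$, $\m_V\le0$ in $\Omega$, and $0\le t_k\le t<1$. If $u_k\ge0$ attains $S(t_kV)$, then $\int Vu_k^2$ does not tend to zero.
\end{Proposition}
\begin{proof}
Suppose that it does, and put $S_k=S(t_kV)\in[(1-t)S,S]$. Then $[u_k]^2\to S$. By \cite{Lions,Lieb}, along a subsequence there are $x_k\in\R^n$ and $\e_k>0$ such that $\e_k^{n/p}u_k(x_k+\e_k\,\cdot)$ converges in $L^p(\R^n)$ to an everywhere positive function. Since $u_k=0$ outside $\Omega$, \eqref{eq:dens} forces $d(x_k)/\e_k\to\infty$.

Estimates \eqref{eq:neg} and \eqref{eq:far} are invariant under translations and dilations, so we may assume $x_k=0$ and $d(x_k)=1$. They hold for $G_k:=G_{t_kV}\le G_{tV}$. Set
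$$
f_k=u_k^{p-1},\qquad a_k=\int_{B(0,\delta)}f_k,\qquad\Phi_k(r)=\|u_k\|_{L^p(\{|x|>r\})}.
$$
Then $\Phi_k(\delta/2)\to0$, $a_k>0$ for large $k$, and $u_k=S_kG_kf_k$. Let $r_j=\frac\delta2(1+2^{-j})$ and split $f_k$ at $|x|=r_{j+1}$. We apply \eqref{eq:far} to the inner part and the $L^q\to L^p$ bound of $G_k$ to the outer part. This gives
$$
\Phi_k(r_j)\le C2^{jn/p}a_k+C\Phi_k(r_{j+1})^{p-1}\le C2^{jn/p}a_k+2^{-1-n/p}\,\Phi_k(r_{j+1})
$$
for large $k$ and all $j\ge0$. Iterating, we get $\Phi_k(\delta)\le Ca_k$. Since $p>2$, it follows that $\Phi_k(\delta)^p=o(a_k^2)$. With $h_k=f_k\mathbf 1_{B(0,\delta)}$, estimate \eqref{eq:neg} yields
$$
S_k^{-1}=\la f_k,G_kf_k\ra\le\la h_k,G_kh_k\ra+2\la f_k-h_k,G_kf_k\ra\le S^{-1}-\eta a_k^2+2S_k^{-1}\Phi_k(\delta)^p .
$$
The right side is less than $S^{-1}$ for large $k$, which contradicts $S_k\le S$.
\end{proof}

\section{Compactness in the half-space and proof of Theorem \ref{t:half}}\label{s:half}

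We regard $\R^n_+$ as the hyperbolic space $\Hy^n$, with volume $dv=x_n^{-n}dx$ and distance $\rho$ given by $4\sinh^2(\rho/2)=|x-y|^2/(x_ny_n)$. For $n=1$ this is the real line in the variable $\log x$. A function is called \emph{radial} if it depends only on the hyperbolic distance from $(0,1)$.

We recall some spherical analysis \cite{Helgason}. An operator with kernel $k(\rho)$ is a spectral multiplier, whose symbol $\hat k(\xi)$ is its eigenvalue on $x_n^{(n-1)/2+i\xi}$. The Plancherel measure is
$$
d\pi(\xi)=\frac{2\,w_n(\xi)}{2^n\pi^{n/2}\Gamma(\frac n2)}\,d\xi,\qquad\xi>0,
$$
and $k(\rho)=\int\hat k(\xi)\varphi_\xi(\rho)\,d\pi(\xi)$. The spherical functions satisfy $|\varphi_\xi|\le\varphi_0\le1$ and $\varphi_0\le C(1+\rho)e^{-(n-1)\rho/2}$. For $n\ge2$ and $2<r<\infty$ we also have the Kunze--Stein estimate (see \cite{APV})
\begin{equation}\label{eq:KS}
\|kf\|_r\le C\Big(\int|k|^{r/2}\varphi_0\,dv\Big)^{2/r}\|f\|_{r'} .
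\end{equation}

\begin{Lemma}\label{l:symbol}
The kernel $g(x,y)=(x_ny_n)^{n/2-s}G(x,y)$ is a decreasing function of $\rho$, and its symbol is $1/P_s$. For $V=\lambda x_n^{-2s}$ with $0<\lambda\le H_s$,
$$
\m_V(x)=\big(M_{n,s}(\lambda)-1\big)R(x,x).
$$
\end{Lemma}
\begin{proof}
The Green function of the half-space is the Kelvin transform of that of the ball \cite{BGR}:
\begin{equation}\label{eq:boggio}
G(x,y)=b\int_0^{4x_ny_n}\frac{\tau^{s-1}\,d\tau}{(|x-y|^2+\tau)^{n/2}},\qquad b=\frac{\Gamma(\frac n2)}{4^s\pi^{n/2}\Gamma(s)^2}.
\end{equation}
The same integral over $(0,\infty)$ gives $I(x-y)$. Hence
$$
g=b\int_0^4\frac{\tau^{s-1}\,d\tau}{(4\sinh^2(\rho/2)+\tau)^{n/2}},\qquad R(x,x)=\frac{2b\,(2x_n)^{2s-n}}{n-2s}.
$$
The substitution $\tau=4(x_n-t)(y_n-t)$ turns \eqref{eq:boggio} into
$$
G(x,y)=\frac1{\Gamma(s)^2}\int_0^{\min\{x_n,y_n\}}(x_n-t)^{s-1}(y_n-t)^{s-1}\,\mathcal P_{x_n+y_n-2t}(x'-y')\,dt .
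$$
Here $\mathcal P_a(z')=\Gamma(\frac n2)\pi^{-n/2}a(|z'|^2+a^2)^{-n/2}$ has integral one over $\R^{n-1}$. Integrating in $y'$, then in $y_n$, then in $t$, we find
$$
\int G(x,y)\,y_n^{-s-\frac12+i\xi}\,dy=\frac{\mathrm B(s,\frac12-i\xi)\,\mathrm B(s,\frac12+i\xi)}{\Gamma(s)^2}\,x_n^{s-\frac12+i\xi}=\frac{x_n^{s-\frac12+i\xi}}{P_s(\xi)},
$$
where $\mathrm B$ is the Beta function. This says that $\hat g=1/P_s$.

The kernel $e_\lambda=(x_ny_n)^{n/2-s}E_V$ equals $\sum_{j\ge1}\lambda^jg^{j+1}$, with operator powers taken in $L^2(dv)$. Note that $g(x,\cdot)\in L^2(dv)$ exactly when $n<4s$. By Plancherel's formula,
$$
e_\lambda(x,x)=\int_0^\infty\frac{\lambda\,d\pi}{P_s(P_s-\lambda)},
$$
both sides being infinite if $n\ge4s$. Dividing by $x_n^{n-2s}R(x,x)$ gives \eqref{eq:M}.
\end{proof}

In the rest of this section, norms and pairings refer to $dv$. After multiplying $f$ by $x_n^{n/2+s}$, formula \eqref{eq:dual} reads
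\begin{equation}\label{eq:dualh}
(S^\lambda)^{-1}=\sup\big\{\la f,(g+e_\lambda)f\ra:\ f\ge0,\ \|f\|_q=1\big\},\qquad e_0=0 .
\end{equation}
The volume of the intersection of two geodesic balls is nonincreasing in the distance between their centers. Hence each kernel $g^j$ is nonincreasing in $\rho$. By the rearrangement inequality on $\Hy^n$ \cite{Beckner}, we may restrict \eqref{eq:dualh} to radial nonincreasing $f$. Let $\Lambda=[0,H_s]$ if $n\ge2$, and $\Lambda=[0,H_s)$ if $n=1$.

\begin{Lemma}\label{l:comp}
Let $\lambda\in\Lambda$. Then $S^\lambda>0$. Every radial nonincreasing maximizing sequence $f_k$ for \eqref{eq:dualh} has a subsequence which either converges to a maximizer, or satisfies $\la f_k,e_\mu f_k\ra\to0$ for all $\mu\in\Lambda$. The second case can occur only if $S^\lambda=S$.
\end{Lemma}
\begin{proof}
Fix $\mu\in\Lambda$ and $\e>0$. The symbol $\mu/(P_s(P_s-\mu))$ of $e_\mu$ is at most $\e/P_s$ for $\xi$ larger than some $L$. Let $k$ be the kernel corresponding to the restriction of this symbol to $(0,L)$. The restriction is $\pi$-integrable; for $\mu=H_s$ this holds because $P_s-H_s\ge c\xi^2$ near zero, by \eqref{eq:prod} below, and $w_n=O(\xi^2)$ for $n\ge2$. So $|k|\le C\varphi_0$.

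It follows that $k:L^r\to L^{r'}$ is bounded for $1\le r<2$. For $n\ge2$ this comes from \eqref{eq:KS}. For $n=1$ it comes from interpolation, since both $k$ and $\hat k$ are bounded. As $k$ is positive semidefinite, for $f=f^1+f^2$ with $f^1,f^2\ge0$ we obtain
\begin{equation}\label{eq:split}
\la f,e_\mu f\ra\le\e S^{-1}\|f\|_q^2+C_{\e,r}\big(\|f^1\|_1+\|f^2\|_r\big)^2,\qquad 1\le r<2 .
\end{equation}
This holds first for bounded $f$ with compact support, and then in general by monotone convergence. Taking $f^1=0$ and $r=q$ shows that $S^\mu>0$.

By Helly's theorem a subsequence of $f_k$ converges a.e., and weakly in $L^q$, to some $f$. Put $\tau=\|f\|_q^q$. The Brezis--Lieb lemma \cite{BL} gives $1\le\tau^{2/q}+(1-\tau)^{2/q}$, so $\tau\in\{0,1\}$. If $\tau=1$, then $f_k\to f$ in $L^q$ and $f$ is a maximizer.

Suppose $\tau=0$. We have $f_k(\rho)\le v(B_\rho)^{-1/q}$, where $B_\rho$ is the geodesic ball. By dominated convergence, $f_k\mathbf 1_{B_1}\to0$ in $L^1$ and $f_k(1-\mathbf 1_{B_1})\to0$ in $L^r$ for $q<r<2$. Then \eqref{eq:split} gives $\la f_k,e_\mu f_k\ra\to0$, and therefore $(S^\lambda)^{-1}=\lim\la f_k,gf_k\ra\le S^{-1}$.
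\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}]
By Lemma \ref{l:comp} and Proposition \ref{p:nec}, $S^\lambda$ is positive, and it is attained if and only if $S^\lambda<S$. If $M_{n,s}(\lambda)>1$, then $S^\lambda<S$ by Lemma \ref{l:symbol} and Proposition \ref{p:pos}.

Now let $M_{n,s}(\lambda)\le1$, so that $n<4s$ and $\m_V\le0$ for $V=\lambda x_n^{-2s}$. Suppose that $S^\lambda<S$. The set of $\mu\ge0$ with $S^\mu=S$ is a closed interval $[0,\lambda_0]$ with $\lambda_0<\lambda$. Choose $\lambda_k\downarrow\lambda_0$ in $(\lambda_0,\lambda)$, and radial nonincreasing maximizers $f_k$ for $\lambda_k$.

Comparing symbols, we have $e_{\lambda_k}-e_{\lambda_0}\le C(\lambda_k-\lambda_0)g$ as forms. So $f_k$ is a maximizing sequence for $\lambda_0$. By Proposition \ref{p:nec}, $S^{\lambda_0}$ is not attained, and Lemma \ref{l:comp} gives $\la f_k,e_\lambda f_k\ra\to0$. The minimizers $u_k$ for $S^{\lambda_k}$ are given by $x_n^{n/2-s}u_k=S^{\lambda_k}(g+e_{\lambda_k})f_k$. Since $(P_s-\lambda_k)^{-2}\le C\hat e_\lambda$, we get
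$$
\int u_k^2x_n^{-2s}\,dx\le S^2\|(g+e_{\lambda_k})f_k\|_2^2\le C\la f_k,e_\lambda f_k\ra\to0 .
$$
This contradicts Proposition \ref{p:noconc} with $t_k=\lambda_k/\lambda$.
\end{proof}

To prove the corollaries we need monotonicity in $s$. The product formula for $\Gamma$ gives
\begin{equation}\label{eq:prod}
\Pi_s(\xi):=\frac{P_s(\xi)}{H_s}=\prod_{j\ge0}\frac{1+\xi^2/(j+\frac12)^2}{1+\xi^2/(j+\frac12+s)^2},\qquad\Pi_1(\xi)=1+4\xi^2 .
\end{equation}
For $0<\theta\le1$ we can write
\begin{equation}\label{eq:M2}
M_{n,s}(\theta H_s)=\frac{\pi(n-2s)}{\Gamma(\frac n2)^2}\cdot\frac{\Gamma(s)^2}{\Gamma(s+\frac12)^2}\cdot\int_0^\infty\frac{\theta\,w_n\,d\xi}{\Pi_s(\Pi_s-\theta)} .
\end{equation}

\begin{Lemma}\label{l:mono}
Where it is finite, \eqref{eq:M2} is continuous, strictly decreasing in $s$ and strictly increasing in $\theta$. The ratio $\theta_s=\gamma_s/H_s$ decreases from $1$ to $0$ on $[\frac12,1]$, and $\theta_s\ge1-(1-2s)^2$ on $(0,1)$.
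\end{Lemma}
\begin{proof}
For $\xi>0$, $\Pi_s(\xi)$ increases with $s$, while $\Gamma(s)/\Gamma(s+\frac12)$ decreases by log-convexity. This gives the monotonicity, and continuity follows by dominated convergence.

Let $\nu=|s-\frac12|$. The analytic continuation of $P_s$ satisfies $P_s(i\nu)=\Gamma(2s)\cos(\pi\nu)/\pi=\gamma_s$, so $\theta_s=\Pi_s(i\nu)$. At $\xi=i\nu$ with $0<\nu<\frac12$, each factor in \eqref{eq:prod} is positive and decreases both in $\nu$ and in $s$. Hence $\theta_s$ decreases on $[\frac12,1]$, and $\theta_s\ge\Pi_1(i\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:reg}]
If $n\ge4s$, then $M_{n,s}=+\infty$ and Theorem \ref{t:half} applies. Let $n=2,3$. By Lemma \ref{l:mono} and monotone convergence, $M_{n,s}(\gamma_s)$ decreases continuously and strictly from $+\infty$ to $0$ as $s$ runs through $(\frac n4,1)$.

It remains to treat $n=1$ and $\frac14<s<\frac12$. Here $\Gamma(s)^2/\Gamma(s+\frac12)^2\ge\pi$ and $\Pi_s\le\Pi_1$. With the lower bound on $\theta_s$ we get
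$$
M_{1,s}(\gamma_s)\ge\pi(1-2s)\int_0^\infty\Big(\frac1{(1-2s)^2+4\xi^2}-\frac1{1+4\xi^2}\Big)d\xi=\frac{\pi^2s}2>\frac{\pi^2}8>1 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:MN}]
For $n<4s$, the function $M_{n,s}$ increases continuously on $(0,H_s)$ from $0$ to $M_{n,s}(H_s)$. So it suffices to compare $M_{n,s}(H_s)$ with $1$.

For $n=1$ it is infinite, because the integral diverges at $\xi=0$. For $n=2$ it decreases continuously and strictly from $+\infty$ to $0$ as $s$ runs through $(\frac12,1)$; the limit $0$ is due to the factor $n-2s$. For $n=3$, monotonicity of \eqref{eq:M2} in $s$ gives
$$
M_{3,s}(H_s)>M_{3,1}(\tfrac14)=\frac1\pi\int_0^\infty\frac{d\xi}{\xi^2+\frac14}=1 .\qedhere
$$
\end{proof}

\begin{remark}\label{r:num}
By \eqref{eq:prod}, $\log\Pi_s$ is concave in $s$. On the other hand $\log P_s$ is convex in $s$. Indeed, the harmonic function $\operatorname{Re}(\log\Gamma)''(z)$ equals $\pi^2/(2\cosh^2\pi\xi)$ at $z=\frac12+i\xi$ and vanishes at infinity in $\operatorname{Re}z\ge\frac12$, so it is positive there. Comparing with $s=0$ and $s=1$, we find $4^sH_s(\xi^2+\frac14)^s\le P_s\le(\xi^2+\frac14)^s$. Hence
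$$
N\le M_{n,s}(\gamma_s)\le\frac N{16^sH_s(H_s-\gamma_s)},\qquad N=\frac{(n-2s)\Gamma(s)^2\gamma_s}{\Gamma(\frac n2)^2}\int_0^\infty\frac{w_n\,d\xi}{(\xi^2+\frac14)^{2s}} .
$$
For $n=3$ the last integral equals $16^{s-1}\mathrm B(\frac32,2s-\frac32)$. For $n=2$ it lies between $16^s(\frac1{16s-8}-\frac1{24})$ and $\frac{16^s}{16s-8}$, since $\int_0^\infty(\xi-w_2)\,d\xi=\frac1{24}$. Evaluating the Gamma functions gives $M_{n,s}(\gamma_s)>1.06$ at $(n,s)=(2,\frac58)$ and $(3,\frac56)$, and $M_{n,s}(\gamma_s)<0.83$ at $(2,\frac45)$ and $(3,\frac9{10})$.
\end{remark}

\section{Bounded domains and proof of Theorem \ref{t:bdd}}\label{s:bdd}

From now on $n\ge2$, $\frac12<s<1$, $\Omega$ is a bounded $C^2$ domain and $\kappa=\kappa_\Omega$. The following alternative is a version of the compactness criterion in \cite{FJX}.

\begin{Lemma}\label{l:alt}
Let $0\le t\le1$. A minimizing sequence $u_k$ for $S(t\kappa)$ has a subsequence which either converges to a minimizer or satisfies $\liminf\E_\Omega(u_k)\ge S_+$.
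\end{Lemma}
\begin{proof}
We first claim that for every $\e>0$
\begin{equation}\label{eq:almost}
\E_\Omega(u)\ge(1+\e)^{-n-2s}S_+\|u\|_p^2-C_\e\|u\|_2^2,\qquad u\in\D(\Omega).
\end{equation}
In a small ball $B(z,2r)$ around a boundary point, $\Omega$ coincides, in suitable coordinates, with the epigraph $D$ of a $C^2$ function $\phi$ on $\R^{n-1}$ with $|\nabla\phi|\le\e$. If $u$ is supported in $B(z,r)$, then $|\E_\Omega(u)-\E_D(u)|\le Cr^{-2s}\|u\|_2^2$. The map $(x',x_n+\phi(x'))$ from $\R^n_+$ onto $D$ preserves volume and is $(1+\e)$-Lipschitz. So \eqref{eq:almost} holds for such $u$. Near interior points we take $D=\R^n$ and use $S\ge S_+$. The general case follows from \eqref{eq:ims} and $\|u\|_p^2\le\sum_j\|\chi_ju\|_p^2$.

The sequence $u_k$ is bounded in $\D(\Omega)$, so a subsequence converges weakly, in $L^2$ and a.e. to some $u$. With $\tau=\|u\|_p^p$, the Brezis--Lieb lemma gives $1\ge\tau^{2/p}+(1-\tau)^{2/p}$, so $\tau\in\{0,1\}$. If $\tau=1$, then $u$ is a minimizer and $u_k\to u$. If $\tau=0$, we apply \eqref{eq:almost}.
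\end{proof}

In the next three statements we assume $s<s_n$. By Section \ref{s:half}, $S_+$ has a nonnegative minimizer $U\in\D(\R^n_+)$ such that $W=x_n^{n/2-s}U$ is radial in $\Hy^n$. In particular $U$ depends only on $|x'|$ and $x_n$. It satisfies
\begin{equation}\label{eq:EL}
\E_+(U,\varphi)=S_+\int U^{p-1}\varphi\qquad\text{for all }\varphi\in\D(\R^n_+),
\end{equation}
where $\E_+(\cdot,\cdot)$ is the associated bilinear form. On $\R^n_+\times\R^n_+$ we introduce the measure
$$
d\nu=(U(x)-U(y))^2K(x-y)\,dx\,dy .
$$
Splitting the integral at $|x-y|=\la x\ra$ and using $\frac12<s<1$, one checks that
\begin{equation}\label{eq:kern}
\int_{\R^n}\frac{|x-y|^2}{\la x\ra+\la y\ra}\,K(x-y)\,dy\le C\la x\ra^{1-2s}.
\end{equation}

\begin{Lemma}\label{l:decay}
The integrals $\int x_n^{1-2s}U^2$, $\int\la x\ra U^p$ and $\int(\la x\ra+\la y\ra)\,d\nu$ are finite.
\end{Lemma}
\begin{proof}
By Hardy's inequality $W\in L^2(dv)$. Since $\Delta_{\Hy^n}x_n=-(n-2)x_n\le0$, the mean of $x_n$ over any geodesic sphere centered at $(0,1)$ is at most $1$. As $W$ is radial,
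$$
\int x_n^{1-2s}U^2\,dx=\int x_nW^2\,dv\le\int W^2\,dv<\infty .
$$
In particular $\int\la x\ra^{1-2s}U^2<\infty$.

Let $\zeta=\min\{\la x\ra,L\}^{1/2}$, so that $(\zeta(x)-\zeta(y))^2\le|x-y|^2/(\la x\ra+\la y\ra)$. Taking $\varphi=\zeta^2U$ in \eqref{eq:EL} and using \eqref{eq:kern}, we get
$$
\E_+(\zeta U)=S_+\int\zeta^2U^p+\iint U(x)U(y)(\zeta(x)-\zeta(y))^2K\le S_+\int\zeta^2U^p+C .
$$
Choose $r$ with $\|U\|^{p-2}_{L^p(\{|x|>r\})}\le\frac12$. By H\"older's inequality, $S_+\int\zeta^2U^p\le S_+(1+r)+\frac12\E_+(\zeta U)$. Thus $\E_+(\zeta U)$ and $\int\zeta^2U^p$ are bounded uniformly in $L$. So is $\int\zeta(x)^2d\nu$, because
$$
\zeta(x)\big(U(x)-U(y)\big)=(\zeta U)(x)-(\zeta U)(y)-U(y)\big(\zeta(x)-\zeta(y)\big).
$$
Now let $L\to\infty$.
\end{proof}

\begin{Lemma}\label{l:id}
We have
$$
A:=\frac{n+2s}2\int\frac{(x_n-y_n)(|x'|^2-|y'|^2)}{|x-y|^2}\,d\nu=\frac{s(n-2s)\gamma_s}{2s-1}\int x_n^{1-2s}U^2\,dx>0 .
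$$
\end{Lemma}
\begin{proof}
Let $Y$ be a smooth compactly supported vector field which vanishes on $\{x_n=0\}$, and let $\Psi_t$ be its flow. Then $U\circ\Psi_t^{-1}\in\D(\R^n_+)$. Changing variables in its Rayleigh quotient and differentiating at $t=0$, we get
\begin{multline}\label{eq:inner}
\int\Big[\operatorname{div}Y(x)+\operatorname{div}Y(y)-(n+2s)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\Big]d\nu\\
=\frac{2S_+}p\int U^p\operatorname{div}Y .
\end{multline}
Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin, and let $Y(x)=(x_nx',\frac12x_n^2)$. The fields $\chi(x/L)Y(x)$ have derivatives bounded by $C|x|$, uniformly in $L$. By Lemma \ref{l:decay} and dominated convergence, \eqref{eq:inner} holds for $Y$ itself. Now $\operatorname{div}Y=nx_n$ and
$$
(Y(x)-Y(y))\cdot(x-y)=\tfrac12(x_n-y_n)(|x'|^2-|y'|^2)+\tfrac12(x_n+y_n)|x-y|^2 .
$$
Hence
\begin{equation}\label{eq:A1}
A=(n-2s)\Big(\int\frac{x_n+y_n}2\,d\nu-S_+\int x_nU^p\Big).
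\end{equation}

Next we take $\varphi=\chi(x/L)\,x_nU$ in \eqref{eq:EL} and let $L\to\infty$. This gives
\begin{equation}\label{eq:A2}
S_+\int x_nU^p=\int\frac{x_n+y_n}2\,d\nu+\frac12\iint(x_n-y_n)\big(U(x)^2-U(y)^2\big)K(x-y)\,dx\,dy .
\end{equation}
The limit is justified because the functions $\chi(x/L)x_n$ are uniformly Lipschitz and
$$
|x-y|\,|U(x)^2-U(y)^2|\le(\la x\ra+\la y\ra)(U(x)-U(y))^2+\frac{|x-y|^2\,(U(x)^2+U(y)^2)}{\la x\ra+\la y\ra}.
$$
The right side is integrable against $K$, by Lemma \ref{l:decay} and \eqref{eq:kern}.

To evaluate the last term of \eqref{eq:A2}, restrict it to the symmetric set $\{|x_n-y_n|>\eta(x_n+y_n)\}$. On this set the contributions of $U(x)^2$ and $U(y)^2$ are separately integrable, and they are equal. Since $\int_{\R^{n-1}}K(z',t)\,dz'=s\gamma_s|t|^{-1-2s}$, the restricted term equals
$$
s\gamma_s\int x_n^{1-2s}U^2\,dx\cdot\int_{\{t>0,\ |1-t|>\eta(1+t)\}}\frac{1-t}{|1-t|^{1+2s}}\,dt .
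$$
The $t$-integral is $-\frac1{2s-1}+O(\eta^{2-2s})$. Letting $\eta\to0$ and inserting \eqref{eq:A2} into \eqref{eq:A1} completes the proof.
\end{proof}

\begin{Proposition}\label{p:exp}
Let $h$ be the mean curvature of $\partial\Omega$ at some point, normalized to be $1$ for the unit ball. Then $S_\Omega\le S_+-hA\e+o(\e)$ as $\e\to0^+$.
\end{Proposition}
\begin{proof}
Place the point at the origin. We may assume that $\Omega$ coincides in $B(0,r)$ with $D=\{x_n>\phi(x')\}$, where $\phi\in C_c^2(\R^{n-1})$, $\phi(0)=0$, $\nabla\phi(0)=0$, and $Z=D^2\phi(0)$ has trace $(n-1)h$. The maps $\Theta_\e(x)=(x',x_n+\e^{-1}\phi(\e x'))$ send $\R^n_+$ onto $D/\e$. They fix the origin, preserve volume and are uniformly bi-Lipschitz. For $U_\e=U\circ\Theta_\e^{-1}$ we have
$$
\E_{D/\e}(U_\e)=\int\Big(\frac{|x-y|}{|\Theta_\e(x)-\Theta_\e(y)|}\Big)^{n+2s}d\nu .
$$
Here $|\Theta_\e(x)-\Theta_\e(y)|^2=|x-y|^2+2(x_n-y_n)\beta_\e+\beta_\e^2$, where $\beta_\e=\e^{-1}(\phi(\e x')-\phi(\e y'))$ satisfies
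$$
|\beta_\e|\le C\e(|x|+|y|)|x-y|,\qquad\e^{-1}\beta_\e\to\tfrac12(x'\cdot Zx'-y'\cdot Zy').
$$
So the integrand differs from $1$ by at most $C\e(|x|+|y|)$. By Lemma \ref{l:decay} and dominated convergence,
\begin{align*}
\E_{D/\e}(U_\e)&=S_+-\e\,\frac{n+2s}2\int\frac{(x_n-y_n)(x'\cdot Zx'-y'\cdot Zy')}{|x-y|^2}\,d\nu+o(\e)\\
&=S_+-hA\e+o(\e).
\end{align*}
In the last step we averaged over $O(n-1)$, which leaves $\nu$ invariant.

Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ near the origin and $\chi_1$ is supported in $B(0,r/2)$. Then $u_\e=\chi_1(\e\,\cdot)U_\e\in\D(\Omega/\e)$. By \eqref{eq:ims} and the bound $|\E_{\Omega/\e}(u_\e)-\E_{D/\e}(u_\e)|\le C\e^{2s}\|u_\e\|_2^2$,
$$
\E_{\Omega/\e}(u_\e)\le\E_{D/\e}(U_\e)+C\int U^2\min\{\e,\la x\ra^{-1}\}^{2s}\,dx .
$$
The function $\e^{-1}\min\{\e,\la x\ra^{-1}\}^{2s}$ is at most $\la x\ra^{1-2s}$ and tends to zero pointwise, so the last integral is $o(\e)$. Likewise $\|u_\e\|_p^p=1-o(\e)$, since $\int\la x\ra U^p<\infty$. As $S_{\Omega/\e}=S_\Omega$, the claim follows.
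\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdd}]
(i) At a point of $\overline\Omega$ farthest from the origin, the mean curvature of $\partial\Omega$ is positive. Proposition \ref{p:exp} and Lemma \ref{l:id} give $S_\Omega<S_+$. By Lemma \ref{l:alt} with $t=1$, $S_\Omega$ is attained.

(ii) Now $n<4s$ and $S_+=S$. By Lemma \ref{l:alt} and Proposition \ref{p:nec}, for $0\le t\le1$ the constant $S(t\kappa)$ is attained if and only if it is less than $S$. If $\m_\kappa$ is positive somewhere, then $S_\Omega<S$ by Proposition \ref{p:pos}.

Suppose that $\m_\kappa\le0$ in $\Omega$ and yet $S_\Omega<S$. Let $t_0<1$ be the largest $t$ with $S(t\kappa)=S$. Choose $t_k\downarrow t_0$ in $(t_0,1)$ and minimizers $u_k$ for $S(t_k\kappa)$; replacing $u_k$ by $|u_k|$, we may assume $u_k\ge0$. These functions are bounded in $\D(\Omega)$, so they form a minimizing sequence for $S(t_0\kappa)$, which is not attained. By Lemma \ref{l:alt}, $\liminf\E_\Omega(u_k)\ge S$ along a subsequence. Therefore
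$$
0\le(1-t_k)\int\kappa u_k^2=S(t_k\kappa)-\E_\Omega(u_k)\le o(1),
$$
which contradicts Proposition \ref{p:noconc}.

(iii) Let $\Omega=B(0,1)$ and $\lambda=\kappa(0)$. The factor $1/\Gamma(1-s)$ in $K$ shows that $\lambda\to0$ as $s\to1$. Since $B(x,1-|x|)\subset\Omega$,
$$
\kappa(x)\le\lambda(1-|x|)^{-2s}\le\lambda\Big(\frac2{1-|x|^2}\Big)^{2s}.
$$
The Kelvin transform from the ball to the half-space preserves $[u]$ and $\|u\|_p$, and it carries the last potential to $\lambda x_n^{-2s}$. Hence $S_\Omega\ge S^\lambda$. By Lemma \ref{l:mono}, $M_{n,s}(\lambda)\to0$ as $s\to1$. So for $s$ close to $1$, Theorem \ref{t:half} gives $S_\Omega=S$, and $S_\Omega$ is not attained by Proposition \ref{p:nec}.
\end{proof}

\end{document}
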